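\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{cora}{Corollary~A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Th}{Th}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\pins}{\triangleleft}

\title{Degrees of Tallness in Short Extender Mice}
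\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the $\mu$-tall cardinals of an arbitrary short extender mouse satisfying $\ZFC$, for every cardinal $\mu$. Fernandes and Schindler did this for regular $\mu$ satisfying a stability condition, assuming that there is no inner model with a Woodin cardinal. We remove all three hypotheses. Their criterion has to be changed at two kinds of cardinals $\mu$, and we find the correct criterion for both. In particular, the tall cardinals of any such mouse are its strong cardinals and its measurable limits of strong cardinals.
\end{abstract}

\maketitle

\section{Introduction}

Strong and strongly compact cardinals can both be sent arbitrarily high by embeddings into closed models. Hamkins \cite{Ha} studied this common property under the name of tallness.

\begin{definition}
A cardinal $\kappa$ is \emph{$\alpha$-tall} if some elementary $j:V\to N$ satisfies $\crit(j)=\kappa$, $j(\kappa)>\alpha$ and ${}^{\kappa}N\subseteq N$. It is \emph{tall} if this holds for all ordinals $\alpha$. Otherwise $t(\kappa)$ denotes the least $\alpha$ for which it fails.
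\end{definition}

We shall measure tallness against the following form of strength.

\begin{definition}
Let $\kappa<\theta$ be cardinals. We call $\kappa$ \emph{$H_\theta$-strong} if some elementary $j:V\to N$ satisfies $\crit(j)=\kappa$, $j(\kappa)>\theta$ and $H_\theta\subseteq N$. We say that $\kappa$ \emph{reaches} $\theta$ if $\kappa$ is $H_\theta$-strong or is a measurable limit of $H_\theta$-strong cardinals.
\end{definition}

Hamkins showed that strong cardinals and their measurable limits are tall, and that forcing can produce other tall cardinals. Fernandes and Schindler showed that small extender models have no others. In our terms their main theorem reads as follows.

\begin{thm}[{\cite[Theorem A]{FS}}]\label{FS}
Assume that there is no inner model with a Woodin cardinal and that $V$ is an iterable extender model. Let $\kappa<\mu$ be regular, and suppose that $\mu$ is not the successor of a cardinal whose cofinality is measurable and at least $\kappa$. Then $\kappa$ is $\mu$-tall iff $\kappa$ reaches $\mu$.
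\end{thm}

They also gave examples showing that the last hypothesis cannot just be deleted. In this paper we treat all cardinals $\mu$, in models which may have Woodin and superstrong cardinals and need not know how to iterate themselves.

\begin{convention}
A \emph{mouse} is a premouse $M\models\ZFC$, a set or a proper class, such that every countable premouse which embeds elementarily into an initial segment of $M$ is $(\omega,\omega_1,\omega_1+1)$-iterable. Premice have Mitchell--Steel indexing and short extenders, and extenders of superstrong type are allowed. For the indexing used in \cite{FS}, see Remark~\ref{indexing}.
\end{convention}

\begin{cora}
In every mouse, the tall cardinals are exactly the strong cardinals and the measurable limits of strong cardinals.
\end{cora}

This follows from our main result.

\begin{thma}
The following holds in every mouse, for all cardinals $\kappa<\mu$.
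\begin{enumerate}
\item[(a)] Suppose $\mu\in\{\lambda,\lambda^+\}$, where $\lambda$ is singular and $\cf(\lambda)\geq\kappa$ is measurable. Then $\kappa$ is $\mu$-tall iff $\kappa$ reaches every cardinal in $(\kappa,\lambda)$.
\item[(b)] Suppose $\cf(\mu)<\kappa$. Then $\kappa$ is $\mu$-tall iff $\kappa$ reaches $\mu^+$.
\item[(c)] In all other cases, $\kappa$ is $\mu$-tall iff $\kappa$ reaches $\mu$.
\end{enumerate}
The same equivalences hold if ${}^{\kappa}N\subseteq N$ is weakened to ${}^{<\kappa}N\subseteq N$ in the definition of $\mu$-tallness.
\end{thma}

Lemma~\ref{closure} shows that closure under sequences of one fixed length below $\kappa$ is not enough, even for Corollary~A.

Here is an outline of the proof. The implications from right to left build on constructions in \cite{Ha} and \cite{FS}. For the converse we use the following ordinal, a variant of one in \cite{FS}.

\begin{definition}\label{Theta}
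In a mouse, $O(\nu)\leq\infty$ is the supremum of the indices of the extenders on the sequence with critical point $\nu$, and
\[\Theta(\kappa)=\min_{\beta<\kappa}\ \sup\{O(\nu)\mid\beta<\nu\leq\kappa\}.\]
\end{definition}

In Section~3 we bound the image of $\kappa$ under a finite iteration in terms of $\Theta(\kappa)$. It remains to connect a tallness embedding $j:V\to N$ with an iteration. In \cite{FS} this is done by showing that $V$ is the core model and applying a theorem of Schindler \cite{Sc}. This route is closed to us, and Schlutzenberg's analysis of ultrafilters in mice \cite{Smim,Sfs} does not apply either, since $j$ need not come from an ultrafilter. So in Section~4 we analyze the coiteration of $V$ with $N$ directly, adapting the phalanx arguments of Schlutzenberg \cite[\S2]{S24}. Section~5 puts the two parts together. It also gives the following information about tallness at ordinals which are not cardinals.

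\begin{thmb}
In a mouse, let $\kappa$ be measurable and not tall. Let $\Theta=\Theta(\kappa)$, and let $\lambda$ be the supremum of the cardinals below $\Theta$.
\begin{enumerate}
\item[(a)] If $\cf(\lambda)\geq\kappa$ is measurable, then $\lambda^+<t(\kappa)<\lambda^{++}$.
\item[(b)] If $\cf(\lambda)<\kappa$, then $t(\kappa)=\lambda$.
\item[(c)] Otherwise, $t(\kappa)=\Theta$ if $\Theta$ is a cardinal, and $\lambda<t(\kappa)<\lambda^+$ if it is not.
\end{enumerate}
\end{thmb}

Thus $t(\kappa)$ is computed exactly whenever it is a cardinal. In the remaining cases we determine only its cardinality.

\section{Preliminaries}

For background see \cite{St}. Our fine structural conventions, including those for superstrong extenders, are those of \cite{Spm,S24}. The segment $P|\alpha$ includes the extender indexed at $\alpha$, and $P||\alpha$ omits it; this is the reverse of the notation in \cite{FS}. We write $\pins$ for proper initial segment and $\J(P)$ for the next level of the $J$-hierarchy above $P$. The index of $E$ is $\lh(E)$ and its natural length is $\nu(E)$. Iteration trees are normal, that is, degree-maximal, with models $M_a$, extenders $E_a$ and maps $i_{a,b}$. The main branch map is $i^{\Tt}$. Hulls and theories of degree $k+1$ tacitly include the parameters $p_1,\dots,p_k$.

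\begin{convention}
Our conclusions are first order and their proofs use finitely many axioms. By reflection we may therefore fix a mouse $M$ which is countable and iterable. From now on we work inside $M$: cardinals, cofinalities and countability are those of $M$. Only iteration strategies, and objects obtained from them, may lie outside $M$. Embeddings $j:M\to N$ are given by extenders in $M$, and we regard $N$ as a premouse.
\end{convention}

\begin{fact}\label{isc}
Let $E$ be the top extender of a premouse $W$, and let $\eta=\crit(E)$.
\begin{enumerate}
\item[(a)] $\cf(\lh(E))=\cf(\eta^{+W})$.
\item[(b)] If $\theta$ is a cardinal of $W$ and $\eta^{+W}<\theta<\lh(E)$, then the indices of extenders of $W$ with critical point $\eta$ are cofinal in $\theta$.
\end{enumerate}
\end{fact}

Both parts are standard. For (b), the generators of $E$ are cofinal in $\theta$. By the initial segment condition, the trivial completion of $E\restriction(\xi+1)$ is on the sequence for each successor generator $\xi<\theta$.

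\begin{fact}\label{strong}
For cardinals $\nu<\theta$, the cardinal $\nu$ is $H_\theta$-strong iff $O(\nu)>\theta$. So a measurable $\nu$ has $O(\nu)>\nu^+$, and a measurable $\kappa$ reaches $\theta$ iff $\Theta(\kappa)>\theta$.
\end{fact}

From right to left this is coherence; if the extender sends $\nu$ to $\theta$, follow it by a measure on $\theta$. The converse is the theorem of Steel and Schlutzenberg \cite[Theorem 1.2]{S24}: a total, countably complete short extender whose natural length is a cardinal $\theta$, and whose ultrapower contains $H_\theta$, is on the sequence.

\begin{fact}[{\cite[Lemma 2.3]{S24}}]\label{hulls}
Let $\theta<\Omega$ be infinite cardinals with $\Omega$ regular, and let $x\in M|\Omega$. There are $K$ and a $\Sigma_1$-elementary $\tau:\J(K)\to\J(M|\Omega)$ such that $\J(K)\pins M$, $\rho_1^{\J(K)}=\theta$, $\tau(K)=M|\Omega$ and $\theta\cup\{\theta,x\}\subseteq\ran(\tau)$.
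\end{fact}

Note that $\ran(\tau)\cap M|\theta^+$ is transitive, so $\tau^{-1}$ is the identity on it.

A map is \emph{$k$-lifting} if it preserves $r\Sigma_{k+1}$ formulas upwards.

\begin{fact}[Condensation, {\cite[Theorem 5.2]{Spm}, \cite{Sfs}}]\label{cond}
Let $B$ be $k$-sound and iterable, let $L$ be $(k+1)$-sound, and let $\tau:L\to B$ be $k$-lifting. Suppose that $\tau$ is the identity on $\gamma=\rho_{k+1}^L$ and that $B|\gamma$ is passive. Then $L\pins B$ or $L$ is the $(k+1)$st core of $B$.
\end{fact}

\begin{fact}[Dodd-soundness, {\cite{Sch,Sfs}}; see {\cite[\S2]{Sdef}}]\label{dodd}
Let $B$ be a $1$-sound iterable premouse with top extender $F$ of type 2. There is a finite set $t$ such that $F$ is generated by $\max(\rho_1^B,\crit(F)^{+B})\cup t$, and $F\restriction(\alpha\cup(t\setminus(\alpha+1)))\in B$ for all $\alpha\in t$.
\end{fact}

Let $B$ be $k$-sound with $\rho^B_{k+1}\leq\gamma<\rho_k^B$. Recall that $B$ is \emph{$\gamma$-sound} if $p_{k+1}^B\setminus\gamma$ is solid and $B=\Hull^B_{k+1}(\gamma\cup p^B_{k+1})$.

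\begin{fact}\label{strat}
Let $B$ be $\gamma$-sound as above, where $\gamma$ is a cardinal of $B$. There is an increasing sequence $\langle h_\beta\mid\beta<\rho_k^B\rangle$ of partial functions on $\gamma$, each in $B||\rho_k^B$, whose ranges cover $B||\rho_k^B$. Hence $\cf(\rho_k^B)=\cf(\gamma^{+B})$. Also, every $r\Sigma_{k+1}$ subset of $B|\gamma$ is an increasing union of $\rho_k^B$ many elements of $B$.
\end{fact}

Here $h_\beta$ is the part of the $\Sigma_1$ Skolem function of the $k$th reduct which is witnessed below $\beta$. The cofinalities agree because $\beta\mapsto\sup(\ran(h_\beta)\cap\gamma^{+B})$ is a nondecreasing cofinal map into $\gamma^{+B}$.

Applied to the levels of $M$, these facts are first order. So they hold for the levels of any premouse elementarily equivalent to $M$.

\section{Upper bounds for finite iterations}

In this section $\kappa$ is measurable, $\Theta=\Theta(\kappa)<\infty$, and $\beta<\kappa$ attains the minimum in Definition~\ref{Theta}. By Fact~\ref{strong}, $\Theta>\kappa^+$. The two lemmas below extend lemmas of \cite[\S3]{FS}.

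\begin{lemma}\label{gap}
No $E$ on the sequence satisfies $\beta<\crit(E)\leq\Theta<\lh(E)$. Consequently, if $\delta\in[\kappa,\Theta]$ is measurable, then $\delta^+<\Theta$.
\end{lemma}

\begin{proof}
Call an index \emph{relevant} if its extender has critical point in $(\beta,\kappa]$. The relevant indices have supremum $\Theta$. Suppose $E$ is a counterexample, and put $W=M|\lh(E)$ and $\eta=\crit(E)$. Then $\eta>\kappa$, and $\eta$ is inaccessible in $W$.

The relevant indices are cofinal in $\eta$. If $\eta=\Theta$, this is because $\eta$ is not an index. If $\eta<\Theta$, apply Fact~\ref{isc}(b) to an extender with a relevant index above $\eta$.

Hence in $U=\Ult_0(W||\eta^{+W},E)$ they are cofinal in $i_E(\eta)$, and so in $\eta^{+W}$ by Fact~\ref{isc}(b). Applying $i_E$ again, we see that they are cofinal in $\OR^U$. Now $\lh(E)$ is either $\OR^U$ or a cardinal of $U$, so they are cofinal in $\lh(E)$. By coherence this is true in $M$ too, contradicting $\Theta<\lh(E)$.

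The last assertion follows from $O(\delta)>\delta^+$.
\end{proof}

\begin{definition}
For a cardinal $\chi$, let $\chi^-$ be its cardinal predecessor if there is one, and $\chi$ otherwise. We call $\chi$ \emph{stable} unless $\cf(\chi^-)$ is measurable and at least $\kappa$.
\end{definition}

Every double successor is stable. Unlike in \cite{FS}, a stable cardinal may be singular.

\begin{lemma}\label{bound}
Let $\chi\geq\Theta$ be stable. Let $\Tt$ be a finite tree on $M$ with all critical points at least $\kappa$ and no drop on the main branch. Then $i^{\Tt}(\kappa)<\chi$. If $\chi$ is a successor cardinal and $\chi>\Theta$, then the ordinals $i^{\Tt}(\kappa)$, for all such $\Tt$, are bounded in $\chi$.
\end{lemma}

\begin{proof}
Let $M_n$ be the last model. Let $m$ be least such that the branch to $m$ does not drop and either $m=n$ or $\lh(E_m)>i_{0,m}(\Theta)$. Put $\Theta'=i_{0,m}(\Theta)$.

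\begin{claim}\label{c1}
Let $l\leq m$. If the branch to $l$ drops, then $\OR^{M_l}<\chi$. Otherwise $i_{0,l}(\chi)=\chi$.
\end{claim}

\begin{proof}
Assume this up to $l<m$, and let $E=E_l$. Then $\lh(E)<\chi$. Let $a$ be the predecessor of $l+1$, and let $\eta=\crit(E)$.

$\bullet$ Suppose the branch to $l+1$ drops. The model to which $E$ is applied is a segment of a model of height below $\chi$, or a proper segment of $M_a$ projecting to at most $\eta$. So it has size less than $\chi$, and so does $M_{l+1}$.

$\bullet$ Suppose it does not drop. As $E$ is close to $M_a$, the cardinal $\eta\geq\kappa$ is measurable in $M_a$. Let $\gamma=i_{0,a}(\chi^-)$. In $M_a$, the cofinality of $\gamma$ is below $\kappa$ or is not measurable. So it differs from $\eta$. Hence $\eta<\gamma$ and $i_E$ is continuous at $\gamma$. For $\alpha<\gamma$, the GCH in $M_a$ gives
\[(\alpha^\eta)^{M_a}\leq\max(\alpha,\eta)^{+M_a}<\chi,\]
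and therefore $i_E(\alpha)<\chi$. If $\chi$ is a limit cardinal, then $\gamma=\chi$ and we are done. Otherwise $\chi$ is regular, so $i_E(\gamma)<\chi$, and $i_E(\chi)=i_E(\gamma)^{+M_{l+1}}\leq\chi$.
\end{proof}

\begin{claim}
$i^{\Tt}(\kappa)=i_{0,m}(\kappa)$.
\end{claim}

\begin{proof}
First, $\lh(E_l)\leq\Theta'$ for $l<m$. It suffices to check this for $E=E_{m-1}$. It is applied without a drop to some $M_a$, so $\crit(E)^{+M_a}\leq\lh(E_a)\leq i_{0,a}(\Theta)$. Thus $\lh(E)\leq i_E(\crit(E)^{+M_a})\leq\Theta'$.

Next we show by induction on $l\geq m$ that no extender $G$ of $M_l$ satisfies $\beta<\crit(G)\leq\Theta'<\lh(G)$. For $l=m$ use Lemma~\ref{gap} and elementarity. Suppose it holds for $l<n$. Since $\lh(E_l)>\Theta'$, we get $\eta=\crit(E_l)>\Theta'$. The models $M_l$ and $M_{l+1}$ agree below $\eta$, which is a limit cardinal of $M_{l+1}$. If $M_{l+1}$ had such a $G$, then by Fact~\ref{isc}(b) it would have one indexed below $\eta$, and so would $M_l$.

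So every $E_l$ with $l\geq m$ has critical point above $\Theta'$, and is applied to a model with index at least $m$. Therefore $m$ is on the main branch and $i_{m,n}$ fixes $i_{0,m}(\kappa)$.
\end{proof}

The two claims give $i^{\Tt}(\kappa)<\chi$. Finally, let $\chi>\Theta$ be a successor. By Claim~\ref{c1}, each index used in $\Tt\restriction(m+1)$ is bounded by an ordinal below $\chi$ which depends only on the earlier indices. So there are fewer than $\chi$ possibilities for $\Tt\restriction(m+1)$, and $\chi$ is regular.
\end{proof}

\section{Coiteration with a countably closed model}

We begin with two lemmas on phalanxes, modelled on \cite[\S2]{S24}.

\begin{definition}\label{phalanx}
Let $H=\J(H_0)\pins M$, where $H_0\models\ZFC^-$, $\omega_1^H<\OR^{H_0}$ and $\rho_1^H=\omega$. Let $\Tt$ be a finite $0$-maximal tree on $H$ with last model $P=M_n$. Let $S$ be a sound premouse with $\rho=\rho_\omega^S<\OR^S$ and $P|\rho=S|\rho$. Assume that $\omega_1^H\leq\rho$, and that $\omega_1^H<\lh(E_a)\leq\rho$ for $a<n$.

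Then $(\Tt,\rho,S)$ is the phalanx of $\Tt$ followed by $S$, at degree $\omega$, with exchange ordinal $\rho$. Trees on it use extenders of length above $\rho$. Those with critical point below $\rho$ are applied to the models of $\Tt$ by the normal rules.
\end{definition}

Since $P|\rho$ is passive, the anomalous drop to a type 3 level of height $\rho$ does not occur.

\begin{lemma}\label{compare}
If $(\Tt,\rho,S)$ is $(\omega_1+1)$-iterable, then $S\pins P$.
\end{lemma}

\begin{proof}
Comparison gives a tree $\Uu$ on $H$ extending $\Tt$ and a tree $\Vv$ on the phalanx. One of the last models $Q_{\Uu}$, $Q_{\Vv}$ is an initial segment of the other. All new extenders have length above $\rho$, and $\omega_1^H$ is a cardinal of both last models.

Let $Q$ be a last model whose branch uses an extender. Let $i:C\to Q$ be the branch map after the last drop in model or degree, with $C=H$ if there is no drop, and let $k$ be its degree. A branch leaving $S$ always drops. So in all cases $C$ is $(k+1)$-sound and $\zeta=\rho_{k+1}^C\leq\crit(i)$. The parameter $z=i(p^C_{k+1})$ is solid in $Q$. Moreover $\Th^Q_{k+1}(\alpha\cup z)$ belongs to $Q$ for $\alpha<\zeta$, but not for $\alpha=\zeta$. At most one pair $(z,\zeta)$ with $z\cap\zeta=\emptyset$ has these properties, as one sees by considering the largest point where two parameters differ (compare \cite[\S2]{Sdef}). Since $\Hull^Q_{k+1}(\zeta\cup z)=\ran(i)\neq Q$, the model $Q$ is $k$-sound but not $(k+1)$-sound, and $Q$ determines $k$ and $i$.

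Suppose $\Vv$ uses an extender. Then $Q_{\Vv}$ is unsound, so $Q_{\Uu}\trianglelefteq Q_{\Vv}$. We cannot have $Q_{\Uu}=H$, since $H$ is sound and collapses $\omega_1^H$. So $Q_{\Uu}$ is unsound and equals $Q_{\Vv}$, and the two maps $i$ coincide. By the initial segment condition they are composed of the same extenders. The last of these has length above $\rho$ and is used on both sides of the comparison, which is impossible.

So $Q_{\Vv}=S$. Neither $H$ nor an unsound premouse is an initial segment of $S$, hence $S\pins Q_{\Uu}$. If $\Uu$ used a new extender, the length of the first one would be a cardinal of $Q_{\Uu}$ in $(\rho,\OR^S]$. But $S$ projects to $\rho$. So $Q_{\Uu}=P$.
\end{proof}

\begin{lemma}\label{copy}
Let $(\Tt,\rho,S)$ be as in Definition~\ref{phalanx}, and let $\sigma:S\to K$ be elementary. The phalanx is $(\omega_1+1)$-iterable in each of the following situations.
\begin{enumerate}
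\item[(I)] $\Tt$ is trivial, $K$ is iterable, and $\rho$ is a limit cardinal of $S$. For each $S$-cardinal $\eta<\rho$ there are $L\pins K|\sigma(\rho)$ with $\rho_1^L=\sigma(\eta)^{+K}$, and a $\Sigma_1$-elementary $\psi:H\to L$ agreeing with $\sigma$ on $S|\eta^{+S}$.
\item[(II)] There is a $\Sigma_1$-elementary map $\pi$ of $H$ into an iterable premouse, $K$ is a proper segment of the last model of $\pi\Tt$, and $\sigma$ agrees with the last copy map on $S|\rho$. If $\rho=\gamma^{+S}$, we also require that $\nu(E_a)\leq\gamma$ for all $a<n$, and the following. Let $(B,k)$ be the model and degree to which extenders with critical point $\gamma$ are applied. Then there are $L\pins K|\sigma(\rho)$ with $\rho_{k+1}^L=\sigma(\gamma)$, and a near $k$-embedding $\psi:B\to L$ agreeing with $\sigma$ on $S|\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the copying construction of \cite[\S2]{S24}. A tree on the phalanx is lifted to a tree on $K$ in (I), and to a tree continuing $\pi\Tt$ in (II). Each model of degree $d$ is mapped by a $d$-lifting embedding into an initial segment of the corresponding lifted model. We start from $\sigma$ and the copy maps of $\pi\Tt$. Let $E$ be an extender of the tree, $\eta=\crit(E)$, and $E'$ its copy.

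$\bullet$ If $E$ is applied to $S$, then $\crit(E')\geq\sigma(\rho)=\rho_\omega^K$. So $E'$ is applied to $K$ or to the corresponding segment of $K$. Here, and for extenders applied to later models, we use the Shift Lemma as usual.

$\bullet$ In (II), suppose $\eta^{+S}<\rho$. Then $K$ and the last model of $\pi\Tt$ have the same subsets of $\sigma(\eta)$. So $E'$ is applied to the copy of the model to which $E$ is applied, and the Shift Lemma applies.

$\bullet$ In the remaining cases we are given $L$ and $\psi$ for $\eta$. Then $L$ is a proper segment of the model to which $E'$ is applied. The Shift Lemma, used with $\psi$, embeds the new model into $i_{E'}(L)$.

The lifted tree obeys the rules for normal trees, except that its lengths may decrease. Its natural lengths do not decrease. Normal iterability extends to such trees, which are called essentially maximal in \cite[\S2]{S24}. So we can pull back branches.
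\end{proof}

For the rest of this section, $N$ is a premouse which is a definable proper class of $M$. We assume that $N$ is elementarily equivalent to $M$, that $N|\omega_1=M|\omega_1$, and that ${}^\omega N\subseteq N$. In particular every successor cardinal of $N$ has uncountable cofinality.

\begin{definition}
A tree $\Tt$ on $M$ \emph{follows $N$} if each $\lh(E_a)$ is a cardinal of $N$ and $M_a||\lh(E_a)=N||\lh(E_a)$. Let $B$ be an initial segment of a model $M_a$ of such a tree, with $a$ finite, and let $\gamma$ be a cardinal of $N$. We say that $(B,k)$ is \emph{based on $\gamma$} if $B||\gamma^{+B}=N||\gamma^{+N}$ and one of the following holds.
\begin{enumerate}
\item[(1)] $B=M_a$, the branch to $a$ does not drop, the generators of $i_{0,a}$ are below $\gamma$, and $k=0$.
\item[(2)] $B$ is a $k$-sound set premouse, $\rho^B_{k+1}\leq\gamma<\rho_k^B$, and $B$ is $\gamma$-sound.
\end{enumerate}
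\end{definition}

Consider an extender with critical point $\gamma$ which measures exactly $\mathcal P(\gamma)\cap N$. The model and degree to which the normal rules apply it are based on $\gamma$, because the extenders on the branch to that model have natural length at most $\gamma$.

\begin{lemma}\label{cover}
Let $(B,k)$ be based on $\gamma$. Then every countable $Z\subseteq B||\rho_k^B$ is contained in the range of some $g\in B||\rho_k^B$ with domain $\gamma$. In particular countable subsets of $\rho_k^B$ are bounded.
\end{lemma}

\begin{proof}
In case (1), write $Z=\{i_{0,a}(f_m)(u_m)\mid m<\omega\}$ with $u_m\in[\gamma]^{<\omega}$, and define $g$ from $i_{0,a}(\langle f_m\mid m<\omega\rangle)$. In case (2), Fact~\ref{strat} gives $\cf(\rho_k^B)=\cf(\gamma^{+N})>\omega$, so $Z\subseteq\ran(h_\beta)$ for some $\beta$.
\end{proof}

The next lemma deals with cardinals of countable cofinality. The premouse $Q$ in it need not belong to $M$. For a sound $S$ we write $T_l^S(\alpha)$ for the $\Sigma_l$ theory of $S$ in parameters below $\alpha$.

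\begin{lemma}\label{omega}
Let $\langle\delta_m\mid m<\omega\rangle$ be an increasing sequence of $N$-cardinals with supremum $\delta$. Let $Q$ be an iterable premouse such that $\delta<\OR^Q$ is a cardinal of $Q$ and $Q|\delta=N|\delta$. Assume:
\begin{enumerate}
\item[(i)] If $S\pins Q$ and $\rho_\omega^S=\delta<\OR^S$, then some countable set of $M$ contains all $T^S_l(\delta_m)$, for $l,m<\omega$.
\item[(ii)] Let $D\in M$ be a function with $D(\zeta)\in\mathcal P(\zeta)\cap N$ for all $N$-cardinals $\zeta<\delta$. Then there is a function $G\in Q||\delta^{+Q}$ such that, for unboundedly many such $\zeta$, we have $D(\zeta)=G(u)\cap\zeta$ for some $u\in\zeta^{<\omega}$.
\end{enumerate}
Then $Q||\delta^{+Q}=N||\delta^{+N}$.
\end{lemma}

\begin{proof}
Let $S$ be as in (i). We first show that $S\pins N$. The theories $T^S_l(\delta_m)$ lie in $S|\delta=N|\delta$. By (i) and closure they all belong to a set which is countable in $N$. Fact~\ref{hulls} in $N$, with $\theta=\omega$ and $\Omega$ large, gives $\pi:H\to\J(N|\Omega)$ whose range contains these theories and $\langle\delta_m\mid m<\omega\rangle$. Here $H\pins N|\omega_1=M|\omega_1$. Let $\pi(\bar\delta)=\delta$.

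The elementary hull of $\ran(\pi)\cap\delta$ in $S$ contains no new ordinals below $\delta$, since those below $\delta_m$ can be read off from the theories $T^S_l(\delta_m)$. Let $\sigma:\bar S\to S$ invert the collapse of this hull. Then $\bar S$ is sound, $\rho_\omega^{\bar S}=\bar\delta$, and $\sigma$ agrees with $\pi$ on $\bar S|\bar\delta=H|\bar\delta$.

For an $H$-cardinal $\eta<\bar\delta$, apply Fact~\ref{hulls} in $N$ with $\theta=\pi(\eta)^{+N}$ and $x=\ran(\pi)\cap N|\Omega$, and put $\psi=\tau^{-1}\circ\pi$. These maps are as in Lemma~\ref{copy}(I). So $\bar S\pins H$ by Lemma~\ref{compare}. Now $\pi(\bar S)\pins N$ projects to $\delta$ and has the same theories $T_l(\delta_m)$ as $S$. Both are sound, so they are equal.

It follows that $Q||\delta^{+Q}=N||\delta^{+Q}$ and $\delta^{+Q}\leq\delta^{+N}$. Suppose the inequality is strict. Then $N$ has a surjection $e:\delta\to Q||\delta^{+Q}$. In $N$, for each infinite cardinal $\zeta<\delta$, choose $D(\zeta)\subseteq\zeta$ different from the $\zeta$ many sets $e(\alpha)(u)\cap\zeta$, where $\alpha<\zeta$ and $u\in\zeta^{<\omega}$. Let $G=e(\alpha)$ be given by (ii). Any $\zeta>\alpha$ as in (ii) contradicts the choice of $D(\zeta)$.
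\end{proof}

\begin{lemma}\label{full}
Let $\Tt$ be a finite tree which follows $N$, with last model $P=M_n$. Let $\rho\geq\omega_1$ be a cardinal of $N$ such that $\lh(E_a)\leq\rho$ for $a<n$ and $P|\rho=N|\rho$. Then $P||\rho^{+N}=N||\rho^{+N}$.
\end{lemma}

\begin{proof}
For an $N$-cardinal $\gamma<\rho$, consider an extender of length above $\rho$ with critical point $\gamma$, measuring exactly $\mathcal P(\gamma)\cap N$. Let $(B_\gamma,k_\gamma)$ be the model and degree to which it would be applied in a continuation of $\Tt$. This pair is based on $\gamma$.

Suppose first that $\cf(\rho)=\omega$. Then $\rho$ is a limit cardinal of $N$, and so it exceeds all $\lh(E_a)$. For large $\gamma<\rho$ we have $B_\gamma\trianglelefteq P$, and the pairs $(\OR^{B_\gamma},k_\gamma)$ do not increase. So they have a final value $(B,k)$. Then $\rho$ is a cardinal of $B$, and $\rho<\rho_k^B$ by Lemma~\ref{cover}. Apply Lemma~\ref{omega} with $Q=B$ and $\delta=\rho$. Condition (i) holds because the levels of $B$ belong to $M$. For (ii), cover $\{D(\delta_m)\mid m<\omega\}$ by a function $g$ as in Lemma~\ref{cover}, and let $G(\langle\xi\rangle)=g(\xi)\cap\rho$.

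From now on let $\cf(\rho)>\omega$. Fix $S\pins N$ with $\rho_\omega^S=\rho<\OR^S$. It suffices to show that $S\pins P$. Let $\Omega$ be a large double successor cardinal, and regard $\Tt$ as a tree on $\J(M|\Omega)$. By Fact~\ref{hulls} with $\theta=\omega$, choose $\pi:H\to\J(M|\Omega)$ with $S$ and the indices of $\Tt$ in its range. Let $X=\ran(\pi)\cap M|\Omega$. Bars denote preimages under $\pi$. Thus $\Tt=\pi\bar\Tt$, and the copy maps agree with $\pi$. Put
\[\eta=\sup(X\cap\rho)<\rho.\]

$\bullet$ Suppose $\rho$ is a limit cardinal of $N$. Choose an $N$-cardinal $\theta\in(\eta,\rho)$. By closure $X\cap S\in N$. Fact~\ref{hulls} in $N$ gives a map $\tau$ whose range contains $\theta\cup(X\cap S)\cup\{S\}$. Let $K=\tau^{-1}(S)$ and $\sigma=\tau^{-1}\circ\pi\restriction\bar S$. Then $K\pins N|\rho=P|\rho$, and $\sigma$ agrees with $\pi$ on $\bar S|\bar\rho$. Lemmas~\ref{copy}(II) and~\ref{compare} give $\bar S\pins\bar P$, so $S\pins P$.

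$\bullet$ Suppose $\rho=\gamma^{+N}$, and let $(B,k)=(B_\gamma,k_\gamma)$. Call $B$ \emph{exceptional} if $k=0$ and $B$ has a top extender of type 2 with critical point below $\gamma$. If $\gamma<\nu(E_a)$ for some $a<n$, then $\lh(E_a)=\rho$ and $E_a$ has type 2. So in that case $a=n-1$, and $B=M_a|\rho$ is exceptional. Otherwise $B\trianglelefteq P$ and $\rho<\OR^B$.

$\blacktriangleright$ Suppose $B$ is not exceptional. It is enough to find $L\pins N|\rho$ with $\rho_{k+1}^L=\gamma$, and a near $k$-embedding $\psi:\bar B\to L$ agreeing with $\pi$ on $\bar S|\bar\rho$. For then we can repeat the argument of the limit case with $\theta=\gamma$, putting $L$ into the range of $\tau$ as well.

If $B=P$ and the branch to $P$ does not drop, cover $X\cap P|\Omega$ by a set of size $\gamma$ in $P$, using Lemma~\ref{cover}. Fact~\ref{hulls} in $P$, with $\theta=\gamma$, now yields $L$ and $\psi$.

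Otherwise, let $L$ be the degree $k$ ultrapower of $\bar B$ by the extender of length $\gamma$ derived from $\pi$. Let $\psi:\bar B\to L$ be the ultrapower map, which is a $k$-embedding. Let $\tau':L\to B$ be the factor map, which is $k$-lifting and is the identity on $N||\eta$. The structure $L$ can fail to be a premouse only if $k=0$, the top extender $\bar F$ of $\bar B$ has type 1 or 2, and $\psi$ is discontinuous at $\crit(\bar F)^{+\bar B}$. Such a discontinuity requires $\crit(\bar F)<\bar\gamma$. For type 2 this is the exceptional case, and for type 1 it contradicts $\rho<\OR^B$. So $L$ is a premouse.

By Lemma~\ref{cover}, $\tau'$ maps $\rho_k^L$ boundedly into $\rho_k^B$. Hence the $r\Sigma_{k+1}$ theory of $L$ in parameters from $\gamma\cup\psi(p_{k+1}^{\bar B})$ is an element of $B$. These parameters generate $L$, and $\gamma$ is a cardinal of $B$. So $\rho_{k+1}^L=\gamma$, and $L$ is not the core of $B$. As $\psi$ carries solidity witnesses to generalized witnesses, $L$ is $(k+1)$-sound. Fact~\ref{cond} gives $L\pins B$, and hence $L\pins B|\rho=N|\rho$.

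$\blacktriangleright$ Suppose $B$ is exceptional, with top extender $F$. Here the lift of $\bar B$ is only a protomouse. We replace it by a level of $N$, following the idea used in \cite{Sch,MSS,SZ}.

Let $\varepsilon=\crit(F)$ and $\theta=\varepsilon^{+N}\leq\gamma$, and let $i:N|\theta\to U=\Ult_0(N|\theta,F)$ be the ultrapower map. Then $\rho=\gamma^{+U}<i(\varepsilon)$. The models $U$ and $P$ agree below $\rho^{+U}$: by coherence if $B\trianglelefteq P$, and because $F=E_{n-1}$ otherwise. So it suffices to show that $S\pins U$.

There is a finite $t\in X$, disjoint from $\gamma$, such that $\gamma\cup t$ generates $F$ and
\begin{equation}\label{witness}
F\restriction(\alpha\cup(t\setminus(\alpha+1)))\in B\quad\text{for all }\alpha\in t.
\end{equation}
If $B$ is $1$-sound, this follows from Fact~\ref{dodd}. If not, $B$ is a degree $0$ iterate of its core, by a map with critical point at least $\rho_1^B$ and generators below $\gamma$. This map sends the set and the fragments given by Fact~\ref{dodd} for the core to corresponding ones for $B$, and we discard the part of the set below $\gamma$.

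\begin{claim}\label{level}
For $\xi<\theta$ let
\[Y_\xi=\{i(f)(u)\mid f\in N|\xi,\ u\in[\gamma\cup t]^{<\omega}\}\cap U|i(\varepsilon),\]
and let $Y=\bigcup_{\xi\in X\cap\theta}Y_\xi$. Then $Y\prec U|i(\varepsilon)$ and $Y\cap\rho=\eta$. Moreover there is $C\pins N|\rho$ with $\rho_\omega^C=\gamma$ such that the transitive collapse of $Y$ is $C|\zeta$ for some $C$-cardinal $\zeta>\eta$.
\end{claim}

\begin{proof}
For $\xi\in X\cap\theta$, the set $Y_\xi$ belongs to $X\cap U$ and has size at most $\gamma$ in $U$. So $Y\cap\rho\subseteq\eta$. As $\gamma\cup t$ generates $F$, elementarity gives $X\cap U|i(\varepsilon)\subseteq Y$.

Let $\vartheta=\sup(X\cap\theta)<\theta$. Then $N||\vartheta\prec N|\theta$. By closure $\cf^N(\vartheta)=\omega$, so $N|\vartheta$ is passive by Fact~\ref{isc}(a). Let $R\pins N|\theta$ be the first level above $\vartheta$ which projects to $\varepsilon$, say $\rho^R_{l+1}=\varepsilon<\rho_l^R$. Then $\vartheta=\varepsilon^{+R}$, and $\cf^N(\rho_l^R)=\omega$ by Fact~\ref{strat}. Put $r=i(p^R_{l+1})\cup t$ and
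\[Y'=\Hull_{l+1}^{i(R)}(\gamma\cup r).\]

We check that $Y'\cap U|i(\varepsilon)=Y$. Since $i[N||\vartheta]\subseteq Y'$, we have $Y\subseteq Y'$. Conversely, each $y\in Y'\cap U|i(\varepsilon)$ has the form $i(h)(u)$, where $u\in[\gamma\cup t]^{<\omega}$ and $h\subseteq N|\varepsilon$ is a partial function which is $r\Sigma_{l+1}$ over $R$. By Fact~\ref{strat}, $h$ is the union of an $\omega$-sequence in $N$ of functions $h_m\in N||\vartheta$. So $y=i(h_m)(u)$ for some $m$, and $y\in Y$. In particular $Y\prec U|i(\varepsilon)$. Since $\gamma+1\subseteq Y$, we get $Y\cap\rho=\eta$.

Let $C$ be the transitive collapse of $Y'$, and let $\zeta$ be the collapse of $i(\varepsilon)$. As $C\in U$ and $\gamma$ is a cardinal of $U$, we have $\rho^C_{l+1}=\gamma$. The hull $Y'$ contains solidity witnesses for $r$. For the elements of $i(p^R_{l+1})$, take the images of the witnesses in $R$. For $\alpha\in t$, the theory $\Th^{i(R)}_{l+1}(\alpha\cup(r\setminus(\alpha+1)))$ is computed from $\Th^R_{l+1}(\varepsilon\cup p^R_{l+1})$ and the fragment in \eqref{witness}. The former is in $N|\gamma\subseteq Y$, and the latter is in $X\cap B\subseteq Y$. So $C$ is $(l+1)$-sound. It is not the core of $i(R)$, whose projectum is $i(\varepsilon)$. By Fact~\ref{cond}, $C\pins i(R)$, and hence $C\pins U|\rho=N|\rho$.
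\end{proof}

We finish with an argument in the style of \cite[Lemma 3.1]{JSSS}. Since $S\in X$, the elementary hull of $\eta$ in $S$ meets $\rho$ in $\eta$. Its collapse $S_\eta$ is sound and projects to $\eta$. As $\eta=\gamma^{+C}$, the level $N|\eta$ is passive. So $S_\eta\pins N$ by Fact~\ref{cond}. Now $C$ collapses $\eta$ and $S_\eta$ does not. Hence $S_\eta\pins C$, and indeed $S_\eta\pins C|\zeta$. Let $S'\in Y$ collapse to $S_\eta$. Then $S'\pins U$ and $\rho_\omega^{S'}=\rho$.

Let $A,A'\subseteq\rho$ code the full theories of $S,S'$ in parameters below $\rho$. Then $A\in X$, $A'\in Y$ and $A\cap\eta=A'\cap\eta$. Fix $\xi\in X\cap\theta$ with $A'\in Y_\xi$. As $\rho$ is regular in $U$, there is $\beta'\in X\cap\rho$ such that distinct members of $Y_\xi\cap\mathcal P(\rho)$ differ below $\beta'$. So $A'$ is the only member which agrees with $A$ below $\beta'$, and therefore $A'\in X$. Two subsets of $\rho$ in $X$ which agree on $X\cap\rho$ are equal. Thus $A=A'$, and $S=S'\pins U$.
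\end{proof}

\begin{lemma}\label{finite}
Some finite tree on $M$ which follows $N$ has last model $N$.
\end{lemma}

\begin{proof}
We build $\Tt$ recursively in $M$. Suppose $M_n\neq N$. Let $\rho$ be the largest $N$-cardinal such that $\rho\leq\OR^{M_n}$ and $M_n||\rho=N||\rho$. By coherence $\rho$ is at least as large as all earlier lengths. By Lemma~\ref{full}, $M_n|\rho$ is active. Let $E_n$ be its top extender.

Suppose this goes on for $\omega$ steps. Put $\kappa_m=\crit(E_m)$ and $\delta=\sup_m\lh(E_m)$. The iteration strategy of $M$ gives a cofinal branch $b$, possibly outside $M$, with an iterable limit model $Q$. We have $Q||\delta=N||\delta$, and the $\kappa_m$ with $m+1\in b$ are cofinal in $\delta$. We shall apply Lemma~\ref{omega} to $Q$.

Fix $a\in b$ past all drops in model or degree. Let $k$ be the degree of $a$, and let $\gamma=\crit(i_{a,b})$. Then $(M_a,k)$ is based on $\gamma$. Let $I$ be the set of $m$ such that $m+1$ lies above $a$ in the tree, with no drop in model or degree in between. Then $I\in M$. For $m\in I$, let $c_m$ be the predecessor of $m+1$.

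The maps $i_{a,c_m}$ are cofinal in the $k$th projecta. So in $M$ we can choose $\beta_m<\rho_k^{M_a}$ with $\kappa_m<i_{a,c_m}(\beta_m)$, for $m\in I$. By Lemma~\ref{cover} these have a bound $\beta'<\rho_k^{M_a}$. Hence $\delta\leq i_{a,b}(\beta')<\rho_k^Q$. So $\delta$ is a cardinal of $Q$, and every element of $Q||\delta^{+Q}$ is in the range of some $i_{c,b}$.

For (i), let $S=i_{c,b}(S_0)$. Each $T^S_l(\delta_m)$ equals $T_l^{i_{c,d}(S_0)}(\delta_m)$ for all large $d\in b$. Letting $d$ range over all nodes for which $i_{c,d}(S_0)$ is defined, we get a countable set of theories in $M$ as required.

For (ii), let $D$ be given. The generators of $i_{a,c_m}$ are below $\kappa_m$. So in $M$ we can choose $f_m\in M_a||\rho_k^{M_a}$ and $u_m\in\kappa_m^{<\omega}$ with
\[D(\kappa_m)=i_{a,c_m}(f_m)(u_m)\qquad(m\in I).\]
By Lemma~\ref{cover} there is $g\in M_a||\rho_k^{M_a}$ such that each $f_m$ is $g(\xi_m)$ for some $\xi_m<\gamma$. For $\xi<\gamma$ and $u\in\delta^{<\omega}$, let $G(\langle\xi\rangle^\frown u)=i_{a,b}(g)(\xi)(u)\cap\delta$ whenever this is defined. Then $G\in Q||\delta^{+Q}$. If $m\in I$ and $m+1\in b$, then $\crit(i_{c_m,b})=\kappa_m$, and so $G(\langle\xi_m\rangle^\frown u_m)\cap\kappa_m=D(\kappa_m)$.

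Thus $Q||\delta^{+Q}=N||\delta^{+N}$. By closure this structure contains $\langle\kappa_m\mid m<\omega\rangle$. So the sequence is in the range of some $i_{c,b}$, and then so is each $\kappa_m$. But one of them is $\crit(i_{c,b})$, a contradiction.
\end{proof}

\section{The equivalences}

\begin{lemma}\label{reduce}
Let $j:M\to N$ be elementary, with $\crit(j)=\kappa$ and ${}^{<\kappa}N\subseteq N$. Then $j(\kappa)=i^{\Tt}(\kappa)$ for some finite tree $\Tt$ on $M$ with all critical points at least $\kappa$ and no drop on the main branch.
\end{lemma}

\begin{proof}
Suppose not, and take a counterexample with $\kappa$ least. Let $\Tt$ be given by Lemma~\ref{finite}. Its main branch does not drop, since $N$ is a proper class. Each $\lh(E_a)$ is a successor cardinal of $N$, so by closure it has cofinality at least $\kappa$. By Fact~\ref{isc}(a), $\crit(E_a)\geq\kappa$. Finally, $j$ and $i^{\Tt}$ are both elementary from $M$ to $N$, and $\kappa$ is definable in $M$ without parameters. So $j(\kappa)=i^{\Tt}(\kappa)$ after all.
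\end{proof}

We turn to lower bounds. Part (a) of the next lemma is due to Hamkins \cite{Ha}. Part (c) uses the idea of the examples at the end of \cite{FS}.

\begin{lemma}\label{lower}
Let $\kappa$ be measurable.
\begin{enumerate}
\item[(a)] If $\cf(\theta)>\kappa$ and $\kappa$ reaches $\theta$, then $\kappa$ is $\theta$-tall.
\item[(b)] If $\theta$ is a cardinal, $\cf(\theta)>\kappa$ and $\Theta(\kappa)\geq\theta^+$, then $\kappa$ is $\alpha$-tall for all $\alpha<\theta^+$.
\item[(c)] If $\lambda$ is singular, $\cf(\lambda)\geq\kappa$ is measurable, and $\kappa$ is $\alpha$-tall for all $\alpha<\lambda$, then $\kappa$ is $\lambda^+$-tall.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a wellorder of $\theta$ of type $\alpha$. For (a) take the usual order. Call $\nu<\cf(\theta)$ \emph{good} if it is the critical point of some $i:M\to N$ with $i(\nu)>\theta$ and $H_\theta\cup\{w\}\subseteq N$. In both (a) and (b), $\kappa$ is good or a limit of good cardinals. For (b), use extenders indexed above the level at which $w$ appears.

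A good $\nu$ is $\alpha$-tall. Indeed, the hull $\{i(f)(x,w)\mid f\in M,\ x\in H_\theta\}$ is closed under $\nu$-sequences because $H_\theta$ is, and its collapse fixes $w$. This settles the case that $\kappa$ is good. Otherwise let $i_0:M\to N_0$ be the ultrapower by a normal measure on $\kappa$. In $N_0$ some $\nu\in(\kappa,i_0(\kappa))$ is $i_0(\alpha)$-tall, say by $i_1$. Then $i_1\circ i_0$ witnesses that $\kappa$ is $\alpha$-tall.

For (c), let $i_0:M\to N_0$ be the ultrapower by a normal measure on $\cf(\lambda)$. Then $i_0(\lambda)>\lambda$ is a strong limit cardinal of $N_0$, and ${}^{\cf(\lambda)}\lambda\subseteq N_0$. So $i_0(\lambda)>\lambda^+$. By elementarity $i_0(\kappa)$ is $\lambda^+$-tall in $N_0$, say by $i_1$. Whether or not $\cf(\lambda)=\kappa$, the map $i_1\circ i_0$ has critical point $\kappa$ and witnesses that $\kappa$ is $\lambda^+$-tall.
\end{proof}

\begin{proof}[Proof of Theorem A]
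All the conditions imply that $\kappa$ is measurable, so assume that it is. Let $\Theta=\Theta(\kappa)$.

($\Leftarrow$) In case (c) we have $\cf(\mu)>\kappa$, and Lemma~\ref{lower}(a) applies. In case (b), apply it to $\mu^+$. In case (a), apply it to the successor cardinals in $(\kappa,\lambda)$ and then use Lemma~\ref{lower}(c).

($\Rightarrow$) Let $j:M\to N$ satisfy $\crit(j)=\kappa$, $j(\kappa)>\mu$ and ${}^{<\kappa}N\subseteq N$. By Lemmas~\ref{reduce} and~\ref{bound},
\begin{equation}\label{key}
\chi<\Theta\quad\text{for every stable cardinal }\chi\leq j(\kappa).
\end{equation}
By Fact~\ref{strong}, $\kappa$ reaches each cardinal in $(\kappa,\Theta)$.

$\bullet$ In case (a), apply \eqref{key} to the double successors below $\lambda$. This gives $\Theta\geq\lambda$.

$\bullet$ In case (b), $N$ contains all the at least $\mu^+$ functions from $\cf(\mu)$ to $\mu$. As $j(\kappa)$ is inaccessible in $N$, we get $j(\kappa)>\mu^+$. The cardinal $\mu^+$ is stable, so $\Theta>\mu^+$.

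$\bullet$ In case (c), we are done by \eqref{key} if $\mu$ is stable. If it is not, then $\delta=\mu^-$ is regular, since we are not in case (a). So $\delta\geq\kappa$ is measurable. Applying \eqref{key} to the double successors below $\delta$ gives $\Theta\geq\delta$. Then $\Theta>\delta^+\geq\mu$ by Lemma~\ref{gap}.
\end{proof}

\begin{proof}[Proof of Corollary A]
By Theorem~A and Fact~\ref{strong}, $\kappa$ is tall iff it is measurable and $\Theta(\kappa)=\infty$. The last condition says that each interval $(\beta,\kappa]$ contains some $\nu$ with $O(\nu)=\infty$, that is, a strong cardinal.
\end{proof}

\begin{proof}[Proof of Theorem B]
We have $\kappa<\lambda\leq\Theta\leq\lambda^+$, and $t(\kappa)$ is the supremum of the ordinals $j(\kappa)$ over all tallness embeddings $j$. If $\lambda$ is a limit cardinal, then $t(\kappa)\geq\lambda$ by Lemma~\ref{lower}(a).

(a) By Lemma~\ref{gap}, $\lambda$ is not measurable, so it is singular. Lemma~\ref{lower}(c) gives $t(\kappa)>\lambda^+$. Lemmas~\ref{reduce} and~\ref{bound}, with $\chi=\lambda^{++}$, give $t(\kappa)<\lambda^{++}$.

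(b) If $\kappa$ were $\lambda$-tall, case (b) of the proof of Theorem~A would give $\Theta>\lambda^+$.

(c) Here $\cf(\lambda)>\kappa$ and $\lambda^+$ is stable. If $\Theta$ is a cardinal, then it is stable, so $t(\kappa)\leq\Theta$. Equality holds by the first paragraph if $\Theta=\lambda$, and by Lemma~\ref{lower}(b) if $\Theta=\lambda^+$. If $\lambda<\Theta<\lambda^+$, then $t(\kappa)>\lambda$ by Lemma~\ref{lower}(a), and $t(\kappa)<\lambda^+$ by Lemmas~\ref{reduce} and~\ref{bound}.
\end{proof}

\begin{remark}\label{indexing}
The models in \cite{FS} have Jensen indexing. Under the hypotheses made there on $V$, Theorems~A and~B hold for them with the same proofs. Apart from Lemma~\ref{reduce}, we used only coherence, closeness, the GCH, Fact~\ref{isc}(b), and $O(\nu)>\nu^+$ for measurable $\nu$. The last two statements and Lemma~\ref{reduce} are available for those models by \cite[\S\S3--4]{FS}.
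\end{remark}

Finally, we show that the closure assumption in Theorem~A cannot be replaced by closure under $\eta$-sequences for a fixed $\eta<\kappa$. The hypothesis below holds, for suitable $\eta$ and $\kappa$, in any mouse cut off at a Woodin cardinal.

\begin{lemma}\label{closure}
Suppose that $\eta<\kappa$ are strong in $M$, that $\kappa$ is not a limit of strong cardinals, and that $\kappa$ is strong in the target of some embedding witnessing that $\eta$ is $H_{\kappa^{++}}$-strong. Then there is a mouse $M'$ in which $\kappa$ is not tall, although for every $\alpha$ some $j:M'\to N$ satisfies $\crit(j)=\kappa$, $j(\kappa)>\alpha$ and ${}^\eta N\cap M'\subseteq N$.
\end{lemma}

\begin{proof}
Let $E$ be the extender of length $\kappa^{++}$ derived from the given embedding. Then $\kappa$ is strong in $\Ult(M,E)$. Let $F$ be the first extender on the sequence with critical point $\kappa$ and index above $\kappa^{+3}$, and let $M'=\Ult(M,F)$. In $M'$ we have $O(\kappa)\leq\kappa^{+3}$, by coherence and Fact~\ref{isc}(b), and the strong cardinals below $\kappa$ are unchanged. So $\kappa$ is not tall in $M'$ by Corollary~A.

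We have $E\in M'$. Work in $M'$, and let $W=\Ult(M',E)$. This model is closed under $\eta$-sequences and agrees with $\Ult(M,E)$ below $i_E(\eta)$. So in $W$ the cardinal $\kappa$ is strong up to the strong cardinal $i_E(\eta)$, and is therefore strong.

Let $\theta>\max(\alpha,\kappa)$ be regular, and let $G\in W$ be an extender of length $\theta$ witnessing that $\kappa$ is $H_\theta$-strong in $W$. Since $W$ contains $\mathcal P(\kappa)$ and is countably closed, $G$ is a total, countably complete extender of $M'$. The model $\Ult(M',G)$ includes $H_\theta^W$, which contains every $\eta$-sequence from $\theta$. So $\Ult(M',G)$ is closed under $\eta$-sequences, and $i_G(\kappa)\geq\theta>\alpha$.
\end{proof}

\end{document}
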